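\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf\LARGE Direct gauge mediation from\\[2mm] dynamical GUT breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

\begin{abstract}
An SO(9) gauge theory with eleven flavors is known to break SU(5), to leave a pair of composite Higgs doublets light, and to break supersymmetry once a $\mu$-term is added. It has so far needed separate messenger fields to generate gaugino masses. We show that one operator made of the same eleven flavors removes this need. Two multiplets of the mesons which break SU(5) become the messengers, and all three gauginos obtain masses at leading order in supersymmetry breaking. The doublet-triplet splitting is unchanged. We derive the low energy superpotential and the gauge kinetic functions exactly in the SO(9) coupling. They give the sum rule $20M_1/\alpha_1-18M_2/\alpha_2+25M_3/\alpha_3=0$ and a formula for the unification scale, neither of which requires the K\"ahler potential of the hadrons. The supersymmetry breaking vacuum is meta-stable, and the Goldstino multiplet does not have to be displaced from the origin.
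\end{abstract}

\newpage

\section{Introduction}

A supersymmetric grand unified theory (GUT) has four tasks beyond unifying the quarks and leptons. It must break the unified group, keep the Higgs doublets light while their colored partners are heavy, break supersymmetry, and transmit that breaking to the standard model. Each task usually comes with its own set of fields. It is natural to ask whether one strongly coupled gauge theory can perform them all.

Strong dynamics was applied to the first two tasks by Yanagida and by Hotta, Izawa and Yanagida~\cite{HIY}, and later by Kitano and Kribs~\cite{KK}. Kitano~\cite{Kitano} found that SO(9) with eleven flavors performs the third as well. The small quark mass which supplies the $\mu$-term breaks supersymmetry in a meta-stable vacuum of the type found by Intriligator, Seiberg and Shih~\cite{ISS}.

That model fails at the fourth task. The colored Higgs fields couple to the Goldstino multiplet $S$, but their contribution to the gaugino masses cancels at leading order, and they carry no SU(2)$_L$ charge. Elementary messengers were therefore added, and $S$ had to be displaced from the origin. Whether the strong sector, possibly enlarged, could generate all the gaugino masses by itself was left open in Ref.~\cite{Kitano}.

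Ibe and Kitano developed the model into sweet spot supersymmetry, still with separate messengers~\cite{sweet}. Versions with composite messengers use a different strong sector, which does not break SU(5)~\cite{composite}. The cancellation is now understood in general: leading order gaugino masses require a messenger mass determinant which depends on $S$~\cite{INTY,KS}. This can be arranged by deforming supersymmetric QCD~\cite{KOO,MN}, and a composite Higgs sector has recently been combined with direct mediation~\cite{AGRS}. There are also models in which the supersymmetry breaking modulus itself breaks the unified group~\cite{samefield}. There the heavy gauge multiplets are messengers, which tends to give negative scalar masses squared. We know of no model in which the quarks that break SU(5) and form the Higgs doublets also suffice to break and mediate supersymmetry.

In this paper we construct such a model, with the gauge group and particle content of Ref.~\cite{Kitano}. An orthogonal strong group has mesons in the ${\bf 15}+\overline{\bf 15}$ of SU(5). These contain neither a standard model singlet nor a Higgs doublet. Their mass can therefore depend on $S$ without any effect on the GUT breaking vacuum or on the light spectrum. We show that this holds non-perturbatively, and that the $({\bf 3},{\bf 2})_{1/6}$ and $({\bf 1},{\bf 3})_1$ components give masses to all the gauginos. The same calculation determines one of the two GUT threshold corrections exactly in the strong coupling. In Ref.~\cite{Kitano} these corrections could only be discussed qualitatively.

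The new operator violates the U(1) symmetry which forbids the Higgs mass in the original model. We show that this is unavoidable with the given particle content and vacuum, and that no Higgs mass is generated by the violation. We also show how the form of the operator can follow from a selection rule at the cut-off scale.

We define the model in Section 2 and derive the exact low energy theory in Section 3. Section 4 gives the soft masses, and Section 5 establishes the meta-stable vacuum. Gauge coupling unification, proton decay and a numerical example are discussed in Section 6, and the origin of the new operator in Section 7.

\section{SO(9) model with composite messengers}

\begin{table}
\begin{center}
\begin{tabular}{cccc}
 & SO(9) & SU(5)$_{\rm GUT}$ & $T$-number \\ \hline\hline
$Q$ & {\bf 9} & {\bf 5} & 0 \\
$\bar Q$ & {\bf 9} & $\bar{\bf 5}$ & 0 \\
$T$ & {\bf 9} & {\bf 1} & 1 \\ \hline\hline
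\end{tabular}
\end{center}
\caption{The strong sector. Quarks and leptons are SO(9) singlets with $T$-number $-1/2$.}
\label{tab:content}
\end{table}

The fields are listed in Table~\ref{tab:content}. The mesons are
\begin{equation}
\begin{array}{lll}
X^i{}_j=Q^i\cdot\bar Q_j\,, & N^{ij}=Q^i\cdot Q^j\,, & \bar N_{ij}=\bar Q_i\cdot\bar Q_j\,,\\[1mm]
H^i=Q^i\cdot T\,, & \bar H_i=\bar Q_i\cdot T\,, & S=T\cdot T\,.
\end{array}
\end{equation}
We split the SU(5) index into a color index $\alpha=1,2,3$ and a weak index $k,l=4,5$. The superpotential is
\begin{equation}
W_{\rm tree}={\rm Tr}\,w(X)-\frac{m}{2v^2}\,\kappa(S)\,{\rm Tr}(N\bar N)+\hat\mu S\,,
\qquad \kappa(S)=\kappa_0+\xi S\,.
\label{eq:W}
\end{equation}
Here $w$ is a polynomial with a non-degenerate stationary point $v^2\neq0$, and the non-zero constants $m$ and $\rho$ are defined by
\begin{equation}
w'(0)=m\,,\qquad w'(v^2)=0\,,\qquad w''(v^2)=-\rho\,m/v^2\,.
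\end{equation}
The choice $w=mx-x^2/M$ of Ref.~\cite{Kitano} has $v^2=mM/2$ and $\rho=1$. A term such as $\kappa_0$ is needed there too, to make $N^{kl}$ massive. The new ingredient is the coupling $\xi$, that is, the operator
\begin{equation}
(T\cdot T)\,(Q^i\cdot Q^j)\,(\bar Q_i\cdot\bar Q_j)\,.
\label{eq:op}
\end{equation}
Although it contains six fields, it is close to marginal. The SO(9) theory has an infrared fixed point at which the mesons have dimension $12/11$~\cite{IS,Kitano}, so the operator has dimension $3+3/11$.

The mechanism is already visible classically. Let $n^k$ and $\bar n_k=(n^k)^*$ be SO(9) vectors with $n^k\cdot\bar n_l=\delta^k_l$ and $n^k\cdot n^l=0$, and take
\begin{equation}
Q^k=v\,n^k\,,\qquad \bar Q_k=v\,\bar n_k\,,\qquad Q^\alpha=\bar Q_\alpha=0\,.
\label{eq:classical}
\end{equation}
Then $X={\rm diag}(0,0,0,v^2,v^2)$ and $N=\bar N=0$. Since the operator (\ref{eq:op}) is bilinear in $N$ and $\bar N$, this solves $F_Q=F_{\bar Q}=0$ for every value of $T$. At $T=0$ the unbroken group is SO(5) times the standard model group. The field $T$ decomposes into the Higgs doublets $H_u$, $H_d$ and an SO(5) vector $\widetilde T$. We have $S=\widetilde T\cdot\widetilde T+2H_uH_d$, so $\hat\mu S$ contains the $\mu$-term.

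Now expand around Eq.~(\ref{eq:classical}). The component $\Phi^{k\alpha}=n^k\cdot Q^\alpha$ appears in $m\,{\rm Tr}X$ and in $N^{k\alpha}=v\Phi^{k\alpha}$. The uneaten components of $Q^k$ and $\bar Q_k$ appear in $N^{kl}=2v\Delta^{kl}$ and $\delta X^k{}_l=\sqrt2\,v\Sigma^k{}_l$. The fields $\Phi$, $\Delta$ and $\Sigma$ are canonically normalized, and
\begin{equation}
W\ni m\,[1-\kappa(S)]\,\Phi\bar\Phi-2m\,\kappa(S)\,\Delta\bar\Delta-\rho\,m\,{\rm Tr}\,\Sigma^2\,.
\label{eq:classmass}
\end{equation}
The masses of $\Phi:({\bf 3},{\bf 2})_{1/6}$ and $\Delta:({\bf 1},{\bf 3})_1$ depend on $S$. These will be the messengers.

The classical analysis is not sufficient, since unification requires a strong SO(9) coupling at the GUT scale. We have to make sure that the strong dynamics does not combine $\xi$ with the other couplings into a superpotential for $S$ or a mass for the doublets.

\section{Exact low energy theory}

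We use one non-perturbative result, due to Intriligator and Seiberg (Section 3.2 of Ref.~\cite{IS}). An SO($N_c$) theory with $N_c-4$ massless flavors has a branch of vacua with vanishing superpotential. This branch is a smooth space parametrized by the mesons $M_L$, which are the only massless fields everywhere on it. A small quark mass matrix $m_L$ adds the superpotential $\frac12{\rm Tr}(m_LM_L)$. We treat SU(5) as weakly coupled throughout.

\subsection{Superpotential}

Denote the eleven flavors by ${\cal Q}^I$. We define the higher dimensional operators by the exchange of SO(9) singlets, as was done for the symplectic model in Ref.~\cite{KK}:
\begin{equation}
W=W_{\rm tree}({\cal M})+\frac12\,\sigma_{IJ}\left({\cal Q}^I\cdot{\cal Q}^J-{\cal M}^{IJ}\right).
\end{equation}
The symmetric matrices $\sigma$ and ${\cal M}$ are massive, and integrating them out returns Eq.~(\ref{eq:W}). From now on $X,N,\ldots,S$ denote the components of ${\cal M}$. Holomorphic quantities do not depend on the kinetic terms of these singlets. We may therefore take the singlets to be light and weakly coupled, and solve the SO(9) dynamics first. That dynamics sees only a quark mass matrix $\sigma$.

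Divide the flavors into the six colored ones ($C$) and the other five ($L$), and consider the region $\det\sigma_{CC}\neq0$. The shift ${\cal Q}_C\to{\cal Q}_C-\sigma_{CC}^{-1}\sigma_{CL}{\cal Q}_L$ has unit Jacobian. It makes the mass matrix block diagonal, with blocks $\sigma_{CC}$ and
\begin{equation}
m_L=\sigma_{LL}-\sigma_{LC}\,\sigma_{CC}^{-1}\,\sigma_{CL}\,.
\end{equation}
Near $m_L=0$ we have SO(9) with five light flavors. On the branch described above,
\begin{equation}
W=W_{\rm tree}({\cal M})-\frac12{\rm Tr}(\sigma{\cal M})+\frac12{\rm Tr}(m_LM_L)\,.
\end{equation}
By holomorphy this holds for any ratio of $\sigma_{CC}$ to the dynamical scale $\Lambda$.

The fields $m_L$ and $M_L$ pair up with a constant mass determinant, and the equation for $M_L$ sets $m_L=0$. This says that $\sigma$ has rank six. We solve the constraint by $\sigma_{IJ}=q_I\cdot q_J$, where $q_I=(\bar q_i,q^i,t)$ are six-component vectors defined up to a complex orthogonal transformation. The result is
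\begin{eqnarray}
W&=&W_{\rm tree}-X^i{}_j\,\bar q_i\cdot q^j-\frac12N^{ij}\,\bar q_i\cdot\bar q_j-\frac12\bar N_{ij}\,q^i\cdot q^j\nonumber\\
&&-\,H^i\,\bar q_i\cdot t-\bar H_i\,q^i\cdot t-\frac12S\,t\cdot t\,.
\label{eq:Wexact}
\end{eqnarray}
This agrees with the superpotential of the dual SO(6) theory~\cite{IS} on the branch where SO(6) is completely broken, although we have not used duality.

Choose a basis $e^\alpha,\bar e_\alpha$ with $e^\alpha\cdot\bar e_\beta=\delta^\alpha_\beta$ and $e^\alpha\cdot e^\beta=\bar e_\alpha\cdot\bar e_\beta=0$. Consider
\begin{equation}
X={\rm diag}(0,0,0,v^2,v^2)\,,\qquad q^\alpha=\sqrt m\,e^\alpha\,,\qquad\bar q_\alpha=\sqrt m\,\bar e_\alpha\,,
\label{eq:vac}
\end{equation}
with $S$, $H^k$ and $\bar H_k$ arbitrary and all the other fields zero. The equation for $X$ is $w'(X)^j{}_i=q^j\cdot\bar q_i$, which is satisfied. The equations for $N$ and $\bar N$ hold because $N=\bar N=0$ and $q^i\cdot q^j=\bar q_i\cdot\bar q_j=0$. Those for $H$, $\bar H$, $q$ and $\bar q$ hold because $t=0$ and $Xq=\bar qX=0$. The equation for $t$ holds because $H^i\bar q_i=\bar H_iq^i=0$. Only $\partial W/\partial S=\hat\mu$ is non-zero.

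To find the spectrum, set $H^k=\bar H_k=0$ and write
\begin{equation}
t=t_\alpha e^\alpha+t^\alpha\bar e_\alpha\,,\qquad
q^k=\chi^k_\alpha e^\alpha+\phi^{k\alpha}\bar e_\alpha\,,\qquad
\bar q_k=\bar\phi_{k\alpha}e^\alpha+\bar\chi_k^\alpha\bar e_\alpha\,.
\end{equation}
The quadratic part of Eq.~(\ref{eq:Wexact}) is
\begin{eqnarray}
-W_2&=&\sqrt m\,(H^\alpha t_\alpha+\bar H_\alpha t^\alpha)+S\,t^\alpha t_\alpha\nonumber\\
&+&\frac{m\kappa}{v^2}N^{k\alpha}\bar N_{k\alpha}+\sqrt m\,(N^{k\alpha}\bar\phi_{k\alpha}+\bar N_{k\alpha}\phi^{k\alpha})+v^2\phi^{k\alpha}\bar\phi_{k\alpha}\nonumber\\
&+&\frac{m}{v^2}X^\alpha{}_kX^k{}_\alpha+\sqrt m\,(X^\alpha{}_k\chi^k_\alpha+X^k{}_\alpha\bar\chi^\alpha_k)+v^2\chi^k_\alpha\bar\chi^\alpha_k\nonumber\\
&+&\frac{m\kappa}{2v^2}N^{kl}\bar N_{kl}+\frac{\rho m}{2v^2}\,\delta X^k{}_l\,\delta X^l{}_k\nonumber\\
&+&\frac12{\rm Tr}(\delta\sigma_{CC}{\cal M}_{CC})+O({\cal M}_{CC}^2)\,,
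\label{eq:W2}
\end{eqnarray}
where $\kappa=\kappa(S)$. The first coefficient in the third line is $-[w'(v^2)-w'(0)]/v^2$. The five lines are independent blocks:
\begin{itemize}
\item The color triplets have determinant $-m$.
\item The $({\bf 3},{\bf 2})_{1/6}$ fields have determinant $m(\kappa-1)$.
\item The $({\bf 3},{\bf 2})_{-5/6}$ block has rank one and does not contain $S$. Its zero mode is eaten by the SU(5) gauge fields.
\item The $({\bf 1},{\bf 3})_1$ mass is proportional to $\kappa$, and that of $\delta X^k{}_l$ is constant.
\item The last block has no $\delta\sigma_{CC}^2$ term. Its determinant is therefore a non-zero constant, even though the sextet part of ${\cal M}_{CC}^2$ depends on $S$.
\end{itemize}

Thus for $\kappa\neq0,1$ the only light fields of the strong sector are $S$ and one pair of doublets. Their superpotential is exactly
\begin{equation}
W_{\rm low}=\hat\mu S+{\rm const.}
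\label{eq:Wlow}
\end{equation}
for every $\xi$ and $\Lambda$. The doublets remain massless for $\hat\mu=0$, and supersymmetry is broken for $\hat\mu\neq0$.

\subsection{Gauge kinetic functions}

Let $f_a$ ($a=1,2,3$) be the holomorphic version of $8\pi^2/g_a^2$ in the low energy theory. It receives contributions from the SO(9) hadrons at fixed $\sigma$, from the heavy SU(5) gauge multiplets, and from the massive chiral fields found above.

The hadronic part is independent of $S$. To see this, note that the SO(9) theory with mass $\sigma_{CC}$ and $m_L=0$ has a non-anomalous $R$-symmetry, with $R({\cal Q}_C)=1$ and $R({\cal Q}_L)=-2/5$. This symmetry rotates the phase of $S$ and can only shift $f_a$ by a constant. The $S$ dependence must then be a multiple of $\ln S$. The branch is smooth at $S=0$, so the coefficient vanishes. In the same way, the separate phase rotations of ${\cal Q}_C$ and ${\cal Q}_L$, acting on $m$ and $\Lambda$ as spurions, show that the hadronic part is linear in $\ln m$ and $\ln\Lambda$.

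The heavy gauge multiplets also give no $S$ dependence, since the expectation values (\ref{eq:vac}) do not depend on $S$. Each chiral block contributes minus the logarithm of its determinant times its Dynkin index, and this is one-loop exact~\cite{SV}. We obtain
\begin{equation}
f_a(S)=f_a^{(0)}-n_a^\Phi\ln[1-\kappa(S)]-n_a^\Delta\ln\kappa(S)\,,
\label{eq:f}
\end{equation}
where $f_a^{(0)}$ does not depend on $S$, and the indices of the two vector-like pairs are
\begin{equation}
n^\Phi=\left(\tfrac15,\,3,\,2\right),\qquad n^\Delta=\left(\tfrac{18}5,\,4,\,0\right).
\end{equation}
The classical masses in Eq.~(\ref{eq:classmass}) give the same result, which is an independent check.

The derivation also shows why a $T$-dependent operator is necessary. Suppose that $W_{\rm tree}-\hat\mu S$ is any function of $X$, $N$ and $\bar N$ with a vacuum of the form (\ref{eq:vac}) and no extra light fields. Then $S$ enters only the color triplet block, whose determinant is constant, and $\partial f_a/\partial S=0$. The cancellation noticed in Ref.~\cite{Kitano} is therefore exact. Neither the strong dynamics nor $T$-number preserving meson operators can remove it.

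\section{Direct gauge mediation}

At leading order in $F_S$ and in the standard model couplings, the gaugino masses follow from the $F$-component of Eq.~(\ref{eq:f})~\cite{GR}. Up to a common sign,
\begin{equation}
M_a=\frac{\alpha_a}{4\pi}\left(n_a^\Phi\Lambda_\Phi+n_a^\Delta\Lambda_\Delta\right),\qquad
\Lambda_\Phi=\frac{F_S}{S-S_\Phi}\,,\qquad\Lambda_\Delta=\frac{F_S}{S-S_\Delta}\,.
\label{eq:gaugino}
\end{equation}
Here $S_\Phi=(1-\kappa_0)/\xi$ and $S_\Delta=-\kappa_0/\xi$ are the points where the messengers become massless. The expression is finite and non-zero at $S=0$, so no displacement of $S$ is required.

The K\"ahler potential can correct Eq.~(\ref{eq:gaugino}) at this order only through the wave functions of light charged fields~\cite{SV}, here the Higgs doublets. This leaves $M_3$ unchanged. It shifts $M_1$ and $M_2$ by $\alpha_a/4\pi$ times the $A$-term of the Higgs fields, which is a loop-suppressed correction when $A$ is no larger than the gaugino masses.

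Since $\Lambda_\Delta/\Lambda_\Phi=1-1/\kappa$, the ratios depend only on the value of $\kappa$ in the vacuum:
\begin{equation}
\frac{M_1}{\alpha_1}:\frac{M_2}{\alpha_2}:\frac{M_3}{\alpha_3}
=\frac15\left(19-\frac{18}\kappa\right):\left(7-\frac4\kappa\right):2\,.
\end{equation}
The gluino mass never vanishes. The bino and wino masses vanish only at $\kappa=18/19$ and $\kappa=4/7$, respectively. Eliminating $\kappa$ gives
\begin{equation}
20\,\frac{M_1}{\alpha_1}-18\,\frac{M_2}{\alpha_2}+25\,\frac{M_3}{\alpha_3}=0\,.
\label{eq:sumrule}
\end{equation}
This relation among the complex masses is preserved by one-loop running. It is incompatible with universal $M_a/\alpha_a$, and so distinguishes the model from one with complete messenger multiplets.

When $\Phi$ and $\Delta$ are much lighter than the other hadrons, they are ordinary weakly coupled messengers. Their contribution to the scalar masses is~\cite{Martin}
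\begin{equation}
\widetilde m^2=2\sum_aC_a\left(\frac{\alpha_a}{4\pi}\right)^2\left(n_a^\Phi|\Lambda_\Phi|^2+n_a^\Delta|\Lambda_\Delta|^2\right),
\label{eq:scalar}
\end{equation}
where $C_a$ are the quadratic Casimirs of the scalar. It is positive and flavor blind. In the color sector the ratio of gaugino to scalar masses is that of two ordinary messenger pairs, so the gluino is not suppressed. The symmetry $Q\leftrightarrow\bar Q$ of Eq.~(\ref{eq:W}) prevents a one-loop hypercharge $D$-term. Spectra from an elementary $({\bf 3},{\bf 2})_{1/6}$ messenger have been studied in Ref.~\cite{KMS}.

\section{Meta-stable vacuum}

\subsection{Existence}

At leading order in $\hat\mu$, the potential along $S$ is
\begin{equation}
V=|\hat\mu|^2/K_{SS^\dagger}\,.
\end{equation}
Fix $\kappa_0\neq0,1$ and first take $\xi=0$. The metric is then regular for all $S$, and $V$ grows at large $|S|$~\cite{ISS,Kitano}. Indeed $K\propto|S|^{11/6}$ in the conformal regime and $K\propto|S|$ in the classical one, so $V$ grows as $|S|^{1/6}$ or $|S|$. Hence there is a circle $|S|=r$ on which $V>V(0)$.

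For small enough $\xi$, the points $S_\Phi$ and $S_\Delta$ lie outside this circle. No field becomes massless on the closed disk, so $V$ depends continuously on $\xi$ there, and the strict inequality on the boundary persists. The potential therefore has a local minimum inside the disk, with $F_S\neq0$ and with the gaugino masses (\ref{eq:gaugino}). This argument does not use the form of $K$ in the strongly coupled region.

It remains to check the Higgs directions and to see how large $\xi$ may be. For $\Lambda\ll v$ the doublets are stable, because their soft terms are small compared with the $\mu$-term. The opposite regime is the one relevant to unification, and we turn to it now.

\subsection{One-loop potential}

For $\Lambda\gg v$ we can use the dual SO(6) theory, which is barely asymptotically free. It has the structure of the O'Raifeartaigh model used in Ref.~\cite{sweet}. Write its Yukawa coupling as $\frac y2\hat{\cal M}^{IJ}\hat q_I\cdot\hat q_J$, with $K={\rm Tr}\,\hat{\cal M}^\dagger\hat{\cal M}+\hat q^\dagger\hat q$, and let $g_6$ be its gauge coupling. At one loop the mesons have dimension $1+\gamma$, with $\gamma=3y^2/16\pi^2$, and the dual quarks have dimension $1+2\gamma-5g_6^2/16\pi^2$. Equating these to the exact values $12/11$ and $21/22$ gives
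\begin{equation}
\gamma=\frac1{11}\,,\qquad y\simeq2.2\,,\qquad\frac{8\pi^2}{g_6^2}\simeq11\,.
\label{eq:fp}
\end{equation}
Unlike those of Section 3, the results of this subsection are leading terms of an expansion in $\gamma$.

Let $m_C$ be the mass which pairs $t$ with the colored Higgs fields $H_C$, and $m_D$ the mass of $q^k$. Define $s=y\hat S$, $h=y\hat H_u/\sqrt2$ and $\bar h=y\hat H_d/\sqrt2$. After a choice of phases, the relevant terms for canonically normalized fields are
\begin{equation}
W\ni\frac s2\,t\cdot t+m_C\,t\cdot H_C+(h^k\bar q_k+\bar h_kq^k)\cdot t+m_D\,q^k\cdot\bar q_k\,.
\end{equation}
Rescaling Eqs.~(\ref{eq:Wexact})--(\ref{eq:W2}) gives $|mv^2|=2m_C^2m_D/y^2$. The $({\bf 3},{\bf 2})_{1/6}$ mass matrix has diagonal entries $\kappa m_C^2/m_D$ and $m_D$, and off-diagonal entries $m_C$. We take $m_D\gg m_C$ and $\kappa=O(1)$, so that
\begin{equation}
M_\Phi\simeq(\kappa-1)\frac{m_C^2}{m_D}\,,\qquad M_\Delta=\kappa\frac{m_C^2}{m_D}\,,\qquad M_\Sigma=\rho\frac{m_C^2}{m_D}\,.
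\label{eq:dualmass}
\end{equation}
Both messengers are then light compared with $m_C$. They couple to $\hat S$ with the same Yukawa coupling
\begin{equation}
\lambda=\frac{y\,m_C^2}{m_D\,|s_\Phi-s_\Delta|}\,,
\end{equation}
where $s_{\Phi,\Delta}$ are the values of $s$ at $S=S_{\Phi,\Delta}$.

For a mass matrix $\mathbb M$, the one-loop K\"ahler potential is $(32\pi^2)^{-1}\int_0^\infty dx\,\ln\det(1+\mathbb M^\dagger\mathbb M/x)$, up to wave function renormalization~\cite{GRU}. We evaluate the determinant by eliminating $H_C$, $q^k$ and $\bar q_k$ in favor of $t$. Summing over the six dual colors gives
\begin{equation}
\delta K=\frac\gamma{y^2}\int_0^\infty dx\,\ln\left[\left(1+\frac{m_C^2}x+\frac{|h|^2+|\bar h|^2}{x+m_D^2}\right)^2+\frac1x\left|s-\frac{2m_Dh\bar h}{x+m_D^2}\right|^2\right].
\end{equation}
For $|s|\ll m_C$ this contains
\begin{equation}
\delta K\ni-\frac{\gamma|s|^4}{6y^2m_C^2}-\gamma I_2|s|^2\left(|\hat H_u|^2+|\hat H_d|^2\right)-\gamma m_DI_1\left(s^\dagger\hat H_u\hat H_d+{\rm h.c.}\right),
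\end{equation}
with
\begin{equation}
I_p=\int_0^\infty\frac{x^p\,dx}{(x+m_C^2)^{p+1}(x+m_D^2)}\,.
\end{equation}
These are the operators of Ref.~\cite{sweet}. With $F_s=yF_{\hat S}$, they give
\begin{equation}
m_H^2=\gamma I_2|F_s|^2>0\,,\qquad|\mu|=\gamma m_DI_1|F_s|
\label{eq:higgs}
\end{equation}
for the common soft mass of the doublets and the Higgsino mass. The $A$ and $B$ terms vanish at $s=0$. The Higgs directions are thus stable at the GUT scale for small $s$. For $m_D\gg m_C$ we have $m_D^2I_1\simeq L-1$ and $m_D^2I_2\simeq L-3/2$, where $L=\ln(m_D^2/m_C^2)$.

Each messenger pair of mass $M$ adds $-(\lambda^2/16\pi^2)\ln|M|^2$ to the metric of $\hat S$. There are six pairs in $\Phi$ and three in $\Delta$, so
\begin{equation}
\frac V{|F_{\hat S}|^2}={\rm const.}+c\,|s|^2+\frac{2\nu}3\ln|s-s_\Phi|^2+\frac\nu3\ln|s-s_\Delta|^2\,,
\label{eq:V}
\end{equation}
where $c=2\gamma/3m_C^2$ and $\nu=9\lambda^2/16\pi^2$. The same competition between a mass term and a messenger logarithm occurs in Ref.~\cite{MN}.

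Let $d=\min(|s_\Phi|,|s_\Delta|)$. On the circle $|s|=d/2$, the radial derivative of Eq.~(\ref{eq:V}) is at least $cd-4\nu/d$. Inside the circle, the mixed second derivative is $c$, and the holomorphic second derivative is at most $4\nu/d^2$ in modulus. Suppose that $4\nu<cd^2$, that is,
\begin{equation}
\lambda<\frac{2\pi}3\sqrt{\frac{2\gamma}3}\,\frac d{m_C}\simeq0.52\,\frac d{m_C}\,.
\label{eq:stable}
\end{equation}
Then the potential is strictly convex on the disk and increases outward at its boundary. It has exactly one minimum there. The messengers are not tachyonic at this point as long as $\lambda|F_{\hat S}|<|M_{\Phi,\Delta}|^2$, which holds for small $\hat\mu$.

By Eq.~(\ref{eq:gaugino}) the gaugino masses scale as $F_s/d$, whereas the Higgs parameters (\ref{eq:higgs}) do not depend on $d$. Taking $d$ and $\lambda$ small together therefore compensates the loop factor $\alpha_a/4\pi$ without destabilizing the vacuum. The heavier hadrons correct Eq.~(\ref{eq:scalar}) at relative order $d^2/m_C^2$.

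Supersymmetry can be restored by messenger condensation at $s_\Phi$ or $s_\Delta$, as the general theorem of Ref.~\cite{KS} leads us to expect. These points are at a distance of order $d/y$, and the other supersymmetric vacua are at GUT-scale distances. None of these distances depends on $\hat\mu$. The bounce action is estimated to be at least of order $(d/y)^4/|F_{\hat S}|^2$~\cite{DJ}, which diverges as $\hat\mu\to0$.

\section{Unification and proton decay}

The messengers do not fill SU(5) multiplets, so we must examine the threshold corrections. Following Ref.~\cite{HMY}, we define two scales from the couplings of the minimal supersymmetric standard model at an energy $E$:
\begin{equation}
\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}=\frac{18}\pi\ln\frac{M_G}E\,,\qquad
\frac3{\alpha_2}-\frac2{\alpha_3}-\frac1{\alpha_1}=\frac6{5\pi}\ln\frac{M_G'}E\,.
\end{equation}
The three extrapolated couplings meet when $M_G'=M_G$.

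The scale $M_G$ can be calculated exactly in the SO(9) coupling. A multiplet with indices $n_a$ and mass $M$ contributes $-(u/2\pi)\ln M$ to the first combination, where $u=5n_1-3n_2-2n_3$. The Higgs doublets have $n=(3/5,1,0)$ and $u=0$, so their unknown wave functions drop out. We saw in Section 3.2 that $f_a$ is linear in $\ln\Lambda$. At weak coupling the coefficient is given by the embedding indices in SO(9), which are again $(3/5,1,0)$. Hence $M_G$ does not depend on $\Lambda$, and we can evaluate it from the classical spectrum of Section 2.

In that spectrum, the heavy doublets and color triplets have $u=0$. The massive vector multiplets $({\bf 1},{\bf 3})_0$ and $({\bf 1},{\bf 1})_{\pm1}$ have $u=12$ and $-12$. They are degenerate when the SU(5) coupling $g_5$ is small, and cancel. The heavy SU(5) gauge multiplets have mass $g_5|v|$ and $u=-24$. The fields $\Phi$, $\Delta$ and $\Sigma$ have $u=-12$, $6$ and $-6$. With the masses in Eq.~(\ref{eq:classmass}),
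\begin{equation}
M_G^3=g_5^2\,|mv^2|\,|1-\kappa|\,\left|\frac\rho\kappa\right|^{1/2},
\label{eq:MG}
\end{equation}
up to two-loop effects of the SU(5) gauge and Yukawa couplings. This formula also applies to the original model with $\xi=0$.

The scale $M_G'$ does depend on the strong coupling, and we estimate it in the dual theory. The weights are now $\frac5{12}(3n_2-2n_3-n_1)$. They equal $2$ for each of the two $({\bf 3},{\bf 2})_{1/6}$ pairs, whose masses multiply to $|1-\kappa|m_C^2$. They equal $7/2$ for $\Delta$, $5/2$ for $\Sigma$, and zero for $({\bf 3},{\bf 2})_{-5/6}$. The remaining heavy fields have masses of order $m_C$. The tree-level matching adds $(2/5,0,1)\,8\pi^2/g_6^2$ to $8\pi^2/g_a^2$, with weight $-1$. To logarithmic accuracy,
\begin{equation}
\ln\frac{M_G'}{m_C}\simeq-\frac{8\pi^2}{g_6^2}+6\ln\frac{m_D}{m_C}-2\ln|1-\kappa|-\frac72\ln|\kappa|-\frac52\ln|\rho|\,.
\label{eq:MGp}
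\end{equation}
The light messengers work against the tree-level SO(6) term. The remainder can be adjusted with $\rho$, which is a free parameter once $w$ has a cubic term.

Dimension-five proton decay is not affected by $\xi$. The Yukawa interactions add $J_\alpha H^\alpha+\bar J^\alpha\bar H_\alpha$ to the superpotential, where $J$ and $\bar J$ are matter bilinears. Integrating out the first line of Eq.~(\ref{eq:W2}) gives
\begin{equation}
W=-\frac Sm\,J_\alpha\bar J^\alpha\,,
\end{equation}
as in Ref.~\cite{Kitano}. The effective colored Higgs mass is $m_C^2/|s|$. In the present model $s$ can be small independently of the messenger masses.

As an example, take
\begin{equation}
m_D=30\,m_C\,,\qquad\kappa_0=\tfrac12\,,\qquad s_\Phi=-s_\Delta=0.3\,m_C\,,\qquad|\rho|=100\,.
\end{equation}
This corresponds to $|M_\Sigma|\simeq3m_C$, with the coefficient of ${\rm Tr}(N\bar N)$ at the percent level relative to that of ${\rm Tr}X^2$. We find $\lambda=0.12$, below the bound of $0.15$ from Eq.~(\ref{eq:stable}). The minimum of Eq.~(\ref{eq:V}) is at $s=0.018\,m_C$, where $\kappa=0.53$. For $M_G=1.5\times10^{16}$~GeV and $g_5^2=0.5$, Eqs.~(\ref{eq:dualmass}), (\ref{eq:MG}) and (\ref{eq:MGp}) give
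\begin{equation}
m_C\simeq4\times10^{15}~{\rm GeV}\,,\qquad|M_{\Phi,\Delta}|\simeq7\times10^{13}~{\rm GeV}\,,\qquad M_G'\sim M_G\,.
\end{equation}
The effective colored Higgs mass is about $2\times10^{17}$~GeV. With $\alpha_3=0.07$ at the gluino mass, we have $|M_3|\simeq0.04\,|F_s|/m_C$, and
\begin{equation}
m_H\simeq0.6\,|M_3|\,,\qquad|\mu|\simeq0.45\,|M_3|\,,\qquad m_{3/2}=\frac{|F_{\hat S}|}{\sqrt3M_{\rm Pl}}\simeq0.01\,|M_3|\,.
\end{equation}
The $\mu$-term is thus of the size of the gaugino masses, and gravity mediation is a percent effect. For $|M_3|=10$~TeV, the estimate of the bounce action exceeds $10^{17}$.

The supergravity tadpole~\cite{ggm} moves the center of the quadratic term in Eq.~(\ref{eq:V}) by $\sqrt3\,m_C^2/(y\gamma M_{\rm Pl})\simeq0.016\,m_C$. Condition (\ref{eq:stable}) still holds after this shift. Since $\gamma L\simeq0.6$, all these numbers should be read as order-of-magnitude estimates, and Eq.~(\ref{eq:MGp}) is uncertain by a few units.

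\section{Origin of the messenger coupling}

The operator (\ref{eq:op}) has the same $T$-number as $S\,{\rm Tr}X$ and $H\bar H$, either of which would destroy the hierarchy. Equation (\ref{eq:Wlow}) shows that they are not generated if they are absent at the start. Their absence can itself be enforced by a holomorphic selection rule of the kind used in flavor models~\cite{LNS}.

Suppose that near the cut-off $M_*$ there are SO(9) singlets $Y_{1,2}$ in the ${\bf 15}$ and $\bar Y_{1,2}$ in the $\overline{\bf 15}$. Assign $T$-number $-3$ to $Y_1$ and $\bar Y_1$, and $-1$ to $Y_2$ and $\bar Y_2$. Apart from the tiny $\hat\mu$, let $T$-number be broken only by two spurions $\varphi_3$ and $\varphi_4$, of charges $+3$ and $+4$. We impose the parity ${\cal Q}\to-{\cal Q}$, which excludes baryons, and allow every other polynomial term.

The charges of $T$, $\varphi_3$ and $\varphi_4$ are all positive. A term with no $Y$, $\bar Y$ or matter field therefore cannot contain $T$. The leading terms with $Y$ are
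\begin{equation}
W=\varphi_4(Y_1\bar Y_2+Y_2\bar Y_1)+\frac{\varphi_3}{M_*}(\bar Y_1N+Y_1\bar N)+\frac S{M_*}Y_2\bar Y_2+\frac{\varphi_3^2}{M_*}Y_1\bar Y_1\,.
\end{equation}
At $S=0$ the heavy fields take the values $Y_1=0$ and $Y_2=-\varphi_3N/(\varphi_4M_*)$, and similarly for $\bar Y$. To first order in $S$ we obtain
\begin{equation}
W=\frac{\varphi_3^2}{\varphi_4^2M_*^3}\,S\,{\rm Tr}(N\bar N)\,,
\end{equation}
which is the required operator.

Higher terms do not spoil the structure. By the charge assignment, a term linear in the heavy fields is $\varphi_3\bar Y_1$ times a ${\bf 15}$ made of $Q$ and $\bar Q$, or the corresponding term with $Y_1$. Such a ${\bf 15}$ vanishes in the vacuum, and at linear order it contains only $N$. At quadratic order, the exchange of $Y$ can therefore modify only the $N\bar N$ masses. The matter operators ${\bf 10}\,{\bf 10}\,{\bf 10}\,\bar{\bf 5}$ and ${\bf 10}\,\bar{\bf 5}\,\bar{\bf 5}$ have charges $-2$ and $-3/2$, which the spurions cannot compensate.

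The $Y$ fields do not take over the role of the messengers. Their determinant is proportional to $\varphi_4^2-\varphi_3^2S/M_*^2$. Their contribution to the gaugino masses is thus suppressed relative to Eq.~(\ref{eq:gaugino}) by a factor of order $mM_*/v^2$. This is the coefficient of ${\rm Tr}(N\bar N)$ in cut-off units, which is small when the messengers are light.

\section{Discussion and Conclusions}

We have shown that the eleven flavors of an SO(9) gauge theory can break SU(5), provide the Higgs doublets without their colored partners, break supersymmetry through the $\mu$-term, and mediate that breaking to all three gauginos. This answers the question raised in Ref.~\cite{Kitano} without enlarging the gauge group or the matter content below the cut-off.

The results are of two kinds.
\begin{itemize}
\item The light spectrum, the superpotential (\ref{eq:Wlow}), the gauge kinetic functions (\ref{eq:f}) and the unification scale (\ref{eq:MG}) are exact in the SO(9) coupling, given the result of Ref.~\cite{IS}. The sum rule (\ref{eq:sumrule}) follows at leading order in the standard model couplings. The existence of a minimum along $S$ for small $\xi$ needs only the regularity and asymptotic form of the K\"ahler potential.
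\item The location of the minimum, the bound (\ref{eq:stable}), the Higgs parameters and $M_G'$ are one-loop results in the dual theory, with expansion parameter $1/11$.
\end{itemize}

The price of direct mediation is that $T$-number is no longer a symmetry of the GUT-scale theory. The hierarchy is protected by holomorphy instead, and our symmetry explanation of the superpotential uses additional states at the cut-off.

We have not carried out a renormalization group fit to the electroweak scale and the Higgs boson mass. As in other models with multi-TeV superpartners, such a fit will require tuning. A complex $\kappa$ gives relative phases to the gaugino masses, so electric dipole moments will constrain it. The cosmology of $S$ and the gravitino also remains to be studied. If the gauginos are observed, Eq.~(\ref{eq:sumrule}) will test whether the mesons which break the unified group are also the messengers.

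\end{document}
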